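\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Algebraically general para-K\"ahler Einstein spaces\\ from a Hessian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}.
Chudecki and Dobrski reduced the field equations of algebraically general para-K\"ahler Einstein spaces with three Killing vectors, two of them commuting, to Abel equations, and found an explicit metric of this kind. Short proofs of both results are given. One Abel equation with polynomial coefficients covers all the symmetry algebras. The explicit metric is written in rational form, and its Petrov-Penrose type is read off from a quadratic polynomial. No computer algebra is needed.

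\medskip
\noindent\textbf{Key words:} para-K\"ahler Einstein spaces, Petrov-Penrose types, Killing vectors, Monge-Amp\`ere equation.

\section{Introduction}

In a 4D para-K\"ahler Einstein space (\textsl{pKE-space}) with cosmological constant $\Lambda\neq0$, the self-dual (SD) Weyl tensor is always of type [D]. The type of the anti-self-dual (ASD) Weyl tensor matters for the theory of $(2,3,5)$-distributions. Bor, Makhmali and Nurowski \cite{BMN} proved that it equals the type of the Cartan quartic of the twistor distribution introduced in \cite{AN}. They also gave explicit metrics of every special real type, and determined the local generality of each type in the analytic category. The degenerate types were further integrated in \cite{C1,C2}.

The first explicit algebraically general pKE-space (\textsl{gpKE-space}) is due to Chudecki and Dobrski \cite{CD}, who established the following.
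\begin{itemize}
\item[\textbf{A.}] If a gpKE-space admits a 3D algebra of Killing vectors with a 2D Abelian subalgebra, then the field equations reduce to an Abel equation of the second kind. The algebras which occur are $A_{3,2}$, $A_{3,4}$, $A_{3,5}^{a}$, $A_{3,6}$ and $A_{3,7}^{a}$, in the notation of \cite{Patera}.
\item[\textbf{B.}] For $A_{3,5}^{-1/2}$ there is an explicit gpKE-metric, which realizes all three real types $[\mathrm I_r]$, $[\mathrm I_{rc}]$ and $[\mathrm I_c]$.
\end{itemize}
We prove \textbf{A} in Theorem \ref{thmA} and \textbf{B} in Theorem \ref{thmB}. The explicit metric is that of \cite{CD} in new coordinates, and no result of \cite{CD} is used in the proofs.

\subsection{Role of the Hessian potential}

The argument of \cite{CD} uses the hyperheavenly equation and its gauge freedom, and splits into six families. Algebraic generality is tested with discriminants, found mostly by computer and containing polynomials of degree up to 22. The real types of the example are separated with the help of numerically located roots of a polynomial of degree nine.

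We work with the para-K\"ahler potential instead. Two commuting Killing vectors make it a function of two variables, and the third one acts on these variables by a matrix $M$. Differentiating this symmetry expresses the ASD Weyl tensor algebraically through $M$ and the first two derivatives of the potential (Lemma \ref{curv}). Moreover, $M$ enters the field equation only through its trace and determinant, so there are no cases to distinguish.

Several tools are borrowed from K\"ahler geometry. Hessian potentials on tube domains were used to construct Einstein metrics by Calabi \cite{Calabi}. Gontard \cite{Gontard}, following Bland \cite{Bland}, reduced the Einstein equation to an ODE and studied the curvature for certain tube domains with a diagonal $M$. Other reductions of cohomogeneity one appear in \cite{DS,MR}. The use of the divergence as a Killing potential goes back to Matsushima \cite{Mat}. The last step of Lemma \ref{deg} is an instance of the easy half of the Goldberg-Sachs theorem \cite{PH}.

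\subsection{Structure of the paper}

Section \ref{s2} collects standard formulas. In Section \ref{s3} we compute the ASD Weyl tensor in the presence of three symmetries and bring the symmetries to a normal form. Section \ref{s4} contains the Abel equation. The example is treated in Section \ref{s5}, and its proof needs only Sections \ref{s2} and \ref{s31}.

Everything is local and applies both to real smooth metrics of neutral signature and to complex holomorphic metrics. In the complex case the absolute values under logarithms, and the sign in front of $e^\phi$, are to be dropped.

\section{Algebraically general para-K\"ahler Einstein spaces}\label{s2}

\subsection{Para-K\"ahler Einstein spaces}

\begin{definition}
A \textsl{pKE-space} is a connected 4D manifold with a metric $ds^2$ such that $\mathrm{Ric}=\Lambda\,ds^2$, $\Lambda\neq0$, together with two complementary, parallel, totally null distributions of rank 2.
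\end{definition}

We use the rescaled metric $g=-\Lambda\,ds^2$ and the following standard facts (see, e.g., \cite{BMN,PFC}). In coordinates $(z^1,z^2,\tilde z^1,\tilde z^2)$ adapted to the two distributions, $g=2g_{i\tilde j}\,dz^id\tilde z^j$, where $g_{i\tilde j}$ is the mixed Hessian of a potential. The connection and the curvature are given by the K\"ahler formulas, with $\tilde z$ in place of $\bar z$:
\begin{equation}\label{R}
\partial_ig_{k\tilde l}=\Gamma^a_{ik}\,g_{a\tilde l},\qquad
R_{i\tilde jk\tilde l}=g_{a\tilde l}\,\partial_{\tilde j}\Gamma^a_{ik}
=\partial_k\partial_{\tilde l}g_{i\tilde j}-g^{a\tilde b}\,\partial_ig_{k\tilde b}\,\partial_{\tilde j}g_{a\tilde l}.
\end{equation}
With this choice of sign, $-\mathrm{Ric}_{i\tilde j}=g^{k\tilde l}R_{i\tilde jk\tilde l}=\partial_i\partial_{\tilde j}\ln|\det g_{k\tilde l}|$. Thus, in any adapted coordinates, the Einstein equations read
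\begin{equation}\label{Ein}
g_{i\tilde j}=\partial_i\partial_{\tilde j}\phi,\qquad \phi:=\ln|\det g_{k\tilde l}|.
\end{equation}
The orientation is chosen so that the two distributions are SD. The SD Weyl tensor is then of type [D], and the distributions are its repeated principal null planes.

\subsection{The ASD Weyl tensor}

Take bases $e_i$ and $\tilde e_j$ of the two distributions at a point, with $g(e_i,\tilde e_j)=c\,\delta_{ij}$ and $c\neq0$. The ASD null planes are spanned by
\[
v=e_1+\xi e_2,\qquad \tilde v=\tilde e_2-\xi\tilde e_1,\qquad \xi\in\mathbb C\cup\{\infty\}.
\]
The curvature and the Weyl tensor agree on a totally null plane. Hence the ASD Weyl tensor is represented by the quartic $W(\xi)=R(v,\tilde v,v,\tilde v)$. A \textsl{gpKE-space} is one in which $W$ has four distinct roots at each point. In the real case the type is $[\mathrm I_r]$, $[\mathrm I_{rc}]$ or $[\mathrm I_c]$ according as four, two or none of the corresponding planes are real.

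Put $R_{ik|jl}=R(e_i,\tilde e_j,e_k,\tilde e_l)$. This is symmetric in $ik$ and in $jl$, and the Einstein equations say that $R_{i1|j1}+R_{i2|j2}=c^2\delta_{ij}$. Expanding $W$ and using these relations, we get
\begin{equation}\label{W}
W=R_{11|22}-4R_{11|12}\,\xi+(6R_{11|11}-4c^2)\,\xi^2+4R_{12|11}\,\xi^3+R_{22|11}\,\xi^4 .
\end{equation}

\section{Spaces with symmetries}\label{s3}

\subsection{Hessian potentials with a linear symmetry}\label{s31}

Put $u=z+\tilde z$ and $t=z-\tilde z$. Let $M$ be a constant $2\times2$ matrix with trace $\tau$, and let $X=Mu$ be the associated linear vector field on the $u$-plane. Suppose that a function $\phi(u)$, with Hessian $h_{ij}=\partial^2\phi/\partial u^i\partial u^j$, satisfies
\begin{equation}\label{MA}
\det h=\pm e^{\phi},\qquad X\phi=-2\tau .
\end{equation}
By (\ref{Ein}),
\begin{equation}\label{met}
ds^2=-\frac2\Lambda\,h_{ij}\,dz^id\tilde z^j=\frac1{2\Lambda}\,h_{ij}\,(dt^idt^j-du^idu^j)
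\end{equation}
is a pKE-metric. The vector fields
\begin{equation}\label{Kil}
K_i=\partial_i-\partial_{\tilde i}\quad(i=1,2),\qquad K_3=(Mz)^i\partial_i+(M\tilde z)^i\partial_{\tilde i}
\end{equation}
preserve both distributions and change the potential only by constants, so they are Killing vectors. They satisfy $[K_1,K_2]=0$ and $[K_i,K_3]=M^j{}_iK_j$.

At a point where $c:=h(X,X)\neq0$, put $e_1=X$ and choose $e_2$ so that $h(e_i,e_j)=c\,\delta_{ij}$. In the real case $e_2$ is real if $\det h>0$ and purely imaginary if $\det h<0$. The components of $e_1,e_2$ define bases of both null distributions, to which (\ref{W}) applies. Write
\[
Me_1=\alpha e_1+\gamma e_2,\qquad Me_2=\beta e_1+\delta e_2,\qquad \sigma=\beta+\gamma,\qquad \nu=d\phi(e_2).
\]

\begin{lemma}\label{curv}
The ASD quartic of the metric (\ref{met}) is
\[
W=c\,\big[A(1+\xi^4)-4B(\xi-\xi^3)+2C\xi^2\big],
\]
where
\begin{align*}
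A&=4\delta^2-2\alpha\delta+\beta(3\sigma+\nu),\\
B&=2\alpha\beta-\beta\delta+3\gamma\delta,\\
C&=6\alpha^2+3\sigma(2\gamma-\beta)-2c .
\end{align*}
\end{lemma}

\begin{proof}
In this proof subscripts on $\phi$ denote derivatives along the constant vectors $e_1,e_2$, and $Me_j=\sum_aM_{aj}e_a$. By (\ref{R}),
\[
R_{ik|jl}=\phi_{ikjl}-\frac1c\sum_a\phi_{ika}\phi_{jla}=R_{jl|ik}.
\]
So only the components $R_{11|jl}$ are needed in (\ref{W}). Differentiating $d\phi(Mu)=\mathrm{const}$ two and three times gives, at our point,
\[
\phi_{1jl}=-c\,(M_{jl}+M_{lj}),\qquad
\phi_{11jl}=-\sum_a\big(M_{a1}\phi_{ajl}+M_{aj}\phi_{1al}+M_{al}\phi_{1ja}\big).
\]
Differentiating $\ln|\det h|=\phi$ along $e_2$ gives $\phi_{112}+\phi_{222}=c\nu$. Hence
\[
(\phi_{111},\phi_{112},\phi_{122},\phi_{222})=c\,(-2\alpha,\,-\sigma,\,-2\delta,\,\sigma+\nu)
\]
and
\[
R_{11|jl}=\alpha\phi_{1jl}+\beta\phi_{2jl}-\sum_a\big(M_{aj}\phi_{1al}+M_{al}\phi_{1ja}\big).
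\]
This yields $R_{11|22}=cA$, $R_{11|12}=cB$ and $R_{11|11}=c\,\big(2\alpha^2+\sigma(2\gamma-\beta)\big)$.
\end{proof}

\subsection{Normal form of the Killing vectors}

A Killing vector $K$ of a pKE-space preserves the SD Weyl tensor, and therefore both null distributions. Thus $K=Z+\tilde Z$, where $Z=Z^i(z)\partial_i$ and $\tilde Z=\tilde Z^j(\tilde z)\partial_{\tilde j}$. Let $\mu$ be the divergence of $Z$ with respect to the volume form $e^\phi\,d^2z\,d^2\tilde z$. Since $K$ is divergence-free,
\begin{equation}\label{mu}
\mu=Z\phi+\partial_iZ^i=-\tilde Z\phi-\partial_{\tilde j}\tilde Z^j .
\end{equation}
Differentiating and using (\ref{Ein}) and (\ref{R}), we obtain
\begin{equation}\label{dmu}
\partial_{\tilde j}\mu=g_{i\tilde j}Z^i,\qquad \partial_i\mu=-g_{i\tilde j}\tilde Z^j,\qquad \partial_i\partial_k\mu=\Gamma^a_{ik}\,\partial_a\mu .
\end{equation}
In particular, if $Z$ or $\mu$ vanishes on an open set, then $K$ vanishes there, and so $K\equiv0$.

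\begin{lemma}\label{deg}
Let $K=Z+\tilde Z$ and $K'=Z'+\tilde Z'$ be linearly independent Killing vectors of a gpKE-space. Then there is no open set on which $Z'=fZ$ for a function $f(z)$ with $Zf$ constant.
\end{lemma}

\begin{proof}
Suppose there is one. The function $f$ is not constant, since otherwise $K'-fK$ would vanish. After shrinking the set, we may assume that $\mu\neq0$ and take $f$ as the coordinate $z^2$. The divergence of $Z'$ is then $\mu'=z^2\mu+\mathrm{const}$. The last equation of (\ref{dmu}), with $i=k=1$, holds for both $\mu$ and $\mu'$, and this forces $\Gamma^2_{11}=0$. Take $e_i=\partial_i$ and the dual basis $\tilde e_j$. By (\ref{R}), $R_{11|j2}=\tilde e_j(\Gamma^2_{11})=0$. Hence $\xi=0$ is a multiple root of (\ref{W}), a contradiction.
\end{proof}

\begin{lemma}\label{normal}
Let a gpKE-space admit a 3D algebra of Killing vectors with a 2D Abelian subalgebra. Then near each point of an open dense set the metric has the form (\ref{met}), where $\phi$ satisfies (\ref{MA}), and the algebra is spanned by (\ref{Kil}) with $M$ invertible.
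\end{lemma}

\begin{proof}
The Abelian subalgebra $\mathfrak a$ may be assumed to be an ideal. Indeed, if it is not, it has a basis $K,K'$ acting on the quotient by $\mathfrak a$ as $0$ and $1$. Choose $K''\neq0$ with $[K',K'']=K''$. Then $[K,K'']$ lies in $\mathfrak a$ and is fixed by $\mathrm{ad}\,K'$, so it is zero. Thus $K,K''$ span an Abelian ideal.

So let $[K_1,K_2]=0$ and $[K_i,K_3]=M^j{}_iK_j$. If $Z_2=fZ_1$ on an open set with $Z_1\neq0$, then $Z_1f=0$, contrary to Lemma \ref{deg}. Hence the commuting fields $Z_1,Z_2$ are pointwise independent on an open dense set. By symmetry, so are $\tilde Z_1,\tilde Z_2$. Choose coordinates with $Z_i=\partial_i$ and $\tilde Z_i=-\partial_{\tilde i}$. The commutation rules give $Z_3=Mz+b$ and $\tilde Z_3=M\tilde z+\tilde b$, with $b,\tilde b$ constant.

If $M$ were singular, then $Mz=f(z)\,v$ with $f$ linear and $v\neq0$ constant. The pair $v^iK_i$, $K_3-b^iK_i$ would contradict Lemma \ref{deg}. So $M$ is invertible, and translations of $z$ and $\tilde z$ remove $b$ and $\tilde b$. Finally, (\ref{mu}) gives $K_1\phi=K_2\phi=0$ and $K_3\phi=-2\tau$. Together with (\ref{Ein}), this is (\ref{MA}).
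\end{proof}

\section{Metrics}\label{s4}

For an invertible matrix $M$ which is not a multiple of the identity, put
\[
\tau=\mathrm{tr}\,M,\qquad \Delta=\det M,\qquad c(m)=\Delta m+2\tau^2,\qquad P(m)=m\,c(m)+4\tau^2 .
\]

\begin{theorem}\label{thmA}
Let a gpKE-space admit a 3D algebra of Killing vectors with a 2D Abelian subalgebra. Then the algebra has a basis with $[K_1,K_2]=0$ and $[K_i,K_3]=M^j{}_iK_j$, where $M$ is invertible and not a multiple of the identity. Near each point of an open dense set there are coordinates $(m,\rho,t^1,t^2)$ in which
\begin{equation}\label{gen}
2\Lambda\,ds^2=\frac\Sigma c\,\big(\theta_1^2-dr^2\big)
+c\left[\Big(\theta_2+\frac{2\tau}c\,\theta_1\Big)^2-\Big(d\rho+\frac{2\tau}c\,dr\Big)^2\right],
\end{equation}
where $\Sigma=\Sigma(m)$ satisfies the Abel equation of the second kind
\begin{equation}\label{Abel}
(\Sigma+P)\,\frac{d\Sigma}{dm}=(m+4)\,c\,\Sigma .
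\end{equation}
The function $r$ and the 1-forms $\theta_1,\theta_2$ are given by
\[
r=\int\frac{c\,dm}{\Sigma+P},\qquad \theta_1u+\theta_2Mu=dt,\qquad u=e^{r}e^{\rho M}u_0,
\]
for a constant vector $u_0$ with $\det(u_0,Mu_0)\neq0$.

Conversely, for every such $M$, each solution of (\ref{Abel}) with $c\,\Sigma\,(\Sigma+P)\neq0$ defines a pKE-metric (\ref{gen}) admitting this algebra. Some of these metrics are algebraically general, and in the real case both types $[\mathrm I_r]$ and $[\mathrm I_c]$ occur.
\end{theorem}

\begin{proof}
Apply Lemma \ref{normal}. Let $E=u^i\partial/\partial u^i$ be the Euler field, and put $m=E\phi$.

The function $m$ is not constant on any open set. Otherwise $h$ would be homogeneous of degree $-2$, so that $m=-4$ by (\ref{MA}) and $h(E,E)=4$. Lemma \ref{curv}, applied with the identity matrix in place of $M$, would give $W=8(1-\xi^2)^2$, which has double roots. Since $X\phi$ is constant, it follows that $M$ is not a multiple of the identity.

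The commuting fields $E$ and $X$ are therefore independent on an open dense set. In the coordinates defined by $u=e^re^{\rho M}u_0$ we have $E=\partial_r$ and $X=\partial_\rho$. Thus $\phi=f(r)-2\tau\rho$ and $m=f'(r)$. For linear vector fields $Lu$ and $L'u$,
\[
h(Lu,L'u)=(Lu)\big((L'u)\phi\big)-(L'Lu)\phi .
\]
Together with $M^2=\tau M-\Delta$, this gives
\begin{equation}\label{gram}
h(E,E)=m'-m,\qquad h(E,X)=2\tau,\qquad h(X,X)=c .
\end{equation}
Let $\Sigma=c\,m'-P$ be the determinant of this Gram matrix. Since $\det(E,X)$ is a constant multiple of $e^{2r+\tau\rho}$, the equation $\det h=\pm e^\phi$ says that $\Sigma$ is a nonzero constant multiple of $e^{4r+f}$. The value of the constant can be adjusted by adding a constant to $\phi$. So the field equations amount to
\begin{equation}\label{sys}
c\,m'=\Sigma+P,\qquad \Sigma'=(m+4)\,\Sigma,\qquad \Sigma\neq0 .
\end{equation}
On an open dense set $m'\neq0$ and $c\neq0$. Taking $m$ as a coordinate there, we obtain (\ref{Abel}). Inserting (\ref{gram}) into (\ref{met}) gives (\ref{gen}). Conversely, a solution of (\ref{Abel}) with $c\,\Sigma\,(\Sigma+P)\neq0$ gives a solution of (\ref{sys}), and hence of (\ref{MA}) with $f=\int m\,dr$.

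It remains to find algebraically general solutions. Take $e_2=(cE-2\tau X)/\sqrt\Sigma$ in Lemma \ref{curv}. From $ME=X$ and $MX=\tau X-\Delta E$ we get
\[
\delta=\frac{2\tau\Delta}c,\qquad \alpha=\tau-\delta,\qquad \gamma=-\frac{\Delta\sqrt\Sigma}c,\qquad \beta=\frac{\Delta P}{c\sqrt\Sigma},\qquad \nu=\frac{c\beta}\Delta .
\]
Fix a value $m_0$ at which $cP\neq0$. For every small $\Sigma_0>0$, equation (\ref{Abel}) has a solution with $\Sigma(m_0)=\Sigma_0$. As $\Sigma_0\to0$, the numbers $\alpha,\delta$ at $m_0$ stay fixed, $\gamma\to0$ and $|\beta|\to\infty$. Hence
\[
\frac{W}{c\beta^2}\ \longrightarrow\ k\,(1+\xi^4)-6\xi^2,\qquad k=3+\frac c\Delta=m_0+3+\frac{2\tau^2}\Delta .
\]
By the choice of $m_0$, the number $k$ can be given any value with finitely many exceptions. The limit has four simple real roots if $0<k<3$, and four simple non-real roots if $k>3$. The same holds for $W$ when $\Sigma_0$ is small and $m$ is near $m_0$. In the real case $e_2$ is real, because $\Sigma_0>0$, so the types are $[\mathrm I_r]$ and $[\mathrm I_c]$ respectively.
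\end{proof}

\begin{remark}
Up to conjugation and scaling, the real matrices allowed in Theorem \ref{thmA} give exactly the algebras listed in \textbf{A}. Singular matrices give $3A_1$, $A_{2,1}\oplus A_1$ and $A_{3,1}$, and the identity gives $A_{3,3}$. The single normal form (\ref{gen}) takes the place of the six in \cite[Theorems 4.1--4.6]{CD}, which are written in other coordinates. For $A_{3,4}$ and $A_{3,6}$ it was left undecided in \cite{CD} which of the types $[\mathrm I_r]$ and $[\mathrm I_c]$ occur. By Theorem \ref{thmA}, both do.
\end{remark}

\section{Example}\label{s5}

For $M=\mathrm{diag}(1,-2)$, equation (\ref{Abel}) has the polynomial solution $\Sigma=-\frac23(m+1)^2(m-2)$. With $m=(2-4T)/(1+T)$ it leads to the following metric, which we verify directly.

\begin{theorem}\label{thmB}
Let $\Lambda\neq0$, $\varepsilon=\pm1$ and $T=\varepsilon y^2$. In the region $x\neq0$, $T\neq-1,\frac15$ of the coordinates $(x,y,t^1,t^2)$, the metric
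\begin{equation}\label{ex}
ds^2=\frac{1-5T}{\Lambda(1+T)^2}\left[(1+T)\Big(\frac{dx^2}{x^2}-\eta_1^2\Big)+\varepsilon\,\big(dy^2-\eta_2^2\big)\right],
\end{equation}
where
\[
\eta_1=\frac{x^{-1}dt^1+2\varepsilon x^2y\,dt^2}{1-5T},\qquad
\eta_2=\frac{2x^{-1}y\,dt^1+(1-T)\,x^2dt^2}{1-5T},
\]
is a pKE-metric with cosmological constant $\Lambda$ which admits the algebra $A_{3,5}^{-1/2}$. It is algebraically general exactly where
\[
T\neq T_\pm:=\frac{-59\pm24\sqrt6}{125}.
\]
In the real case its type is $[\mathrm I_r]$ for $T>\frac15$, $[\mathrm I_{rc}]$ for $T_-<T<T_+$, and $[\mathrm I_c]$ at all the other algebraically general points.
\end{theorem}

\begin{proof}
\textsl{Field equations.} Put $n=1-5T$, $M=\mathrm{diag}(1,-2)$ and
\[
u=\Big(x(1-T),\ \frac y{x^2}\Big),\qquad \phi=\ln\left|\frac{4x^2}{(1+T)^3}\right| .
\]
In the $u$-plane,
\[
X=x\partial_x=\Big(x(1-T),-\frac{2y}{x^2}\Big)=Mu,\qquad Y:=\partial_y=\Big(-2\varepsilon xy,\ \frac1{x^2}\Big).
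\]
Since $\det(X,Y)=n/x\neq0$, the $u^i$ are local coordinates. From $X\phi=2$ and $Y\phi=-6\varepsilon y/(1+T)$ we find
\[
\phi_1:=\frac{\partial\phi}{\partial u^1}=\frac2{x(1+T)},\qquad \phi_2:=\frac{\partial\phi}{\partial u^2}=-\frac{2\varepsilon x^2y}{1+T}.
\]
As $h=d\phi_1\,du^1+d\phi_2\,du^2$, it follows that
\[
c=h(X,X)=-\frac{2n}{1+T},\qquad h(X,Y)=0,\qquad h(Y,Y)=-\frac{2\varepsilon n}{(1+T)^2}.
\]
Dividing the Gram determinant by $(n/x)^2$ gives $\det h=4\varepsilon x^2/(1+T)^3$. So (\ref{MA}) holds. Since $dt=\eta_1X+\eta_2Y$, the pKE-metric (\ref{met}) is (\ref{ex}).

\medskip
\textsl{The quartic.} From the components of $X$ and $Y$,
\[
n\,MX=(1+7T)X+6y(1-T)Y,\qquad n\,MY=-6\varepsilon yX-2(1+T)Y .
\]
Take $e_2=\kappa Y$ with $\kappa^2=\varepsilon(1+T)$, and put $\lambda=\varepsilon\kappa y$, so that $\lambda^2=T(1+T)$. Then
\begin{gather*}
n\alpha=1+7T,\qquad n\beta=-6\lambda,\qquad n\gamma=\frac{6\lambda(1-T)}{1+T},\qquad n\delta=-2(1+T),\\
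n\sigma=-\frac{12\lambda T}{1+T},\qquad \nu=-\frac{6\lambda}{1+T}.
\end{gather*}
Lemma \ref{curv} gives
\begin{align*}
n^2A&=16(1+T)^2+4(1+7T)(1+T)+36T(1+T)=20(1+T)(1+4T),\\
n^2B&=-12\lambda(1+7T)-12\lambda(1+T)-36\lambda(1-T)=-60\lambda(1+T),\\
n^2C&=6(1+7T)^2+\frac{4n^3-216T^2(3-T)}{1+T}=10(1+T)^2 .
\end{align*}
Hence
\begin{equation}\label{F}
W=-\frac{40}n\,\xi^2F\Big(\frac1\xi-\xi\Big),\qquad F(\omega)=(1+4T)\,\omega^2+12\lambda\,\omega+3(1+3T).
\end{equation}
We regard $F$ as a binary quadratic, so that $\omega=\infty$ is a root when $1+4T=0$. The map $\xi\mapsto\omega=1/\xi-\xi$ is a double cover of the Riemann sphere, branched over $\pm2i$. So $W$ has four distinct roots exactly when $F$ has two distinct roots, neither of them $\pm2i$. The discriminant of $F$ is $12(5T-1)\neq0$, and
\[
F(\pm2i)=-(1+7T)\pm24i\lambda,\qquad F(2i)F(-2i)=625T^2+590T+1 .
\]
The last polynomial has the roots $T_\pm$. This proves the claim on algebraic generality.

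\medskip
\textsl{Real types.} If $\kappa$ is real, then $F$ is real, and the real null planes are those with $\omega\in\mathbb R\cup\{\infty\}$. By the sign of the discriminant, the type is $[\mathrm I_r]$ for $T>\frac15$ and $[\mathrm I_c]$ otherwise.

The remaining case is $\varepsilon=-1$, $-1<T\le0$, where $\kappa$ is imaginary. The real null planes now have $\xi\in i\mathbb R\cup\{\infty\}$. Equivalently, $\omega=is$ with $s$ real and $|s|\ge2$, or $s=\infty$. The quadratic $G(s)=F(is)$ is real.

If $T_-<T<T_+$, then $G(2)G(-2)<0$. Exactly one root of $G$ lies in $(-2,2)$, and the type is $[\mathrm I_{rc}]$.

If $T<T_-$ or $T>T_+$, then $G(2)$ and $G(-2)$ both have the sign of their mean $-(1+7T)$. The value $G(0)=3(1+3T)$ has the opposite sign, because $T_-<-\frac13$ and $T_+>-\frac17$. Both roots of $G$ lie in $(-2,2)$, and the type is $[\mathrm I_c]$.
\end{proof}

\begin{remark}
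We check that (\ref{ex}) is the metric of \cite[Section 5]{CD}. Eliminating $d\tilde z$ from (\ref{met}) gives $\frac\Lambda2\,ds^2=h_{ij}\,dz^idz^j-d\phi_i\,dz^i$, where for $T\neq0$
\[
h_{11}=-\frac{1+5T}{2n}\,\phi_1^2,\qquad h_{12}=\frac2n\,\phi_1\phi_2,\qquad h_{22}=-\frac{1+2T+5T^2}{2Tn}\,\phi_2^2 .
\]
Put $p=z^1$, $q=z^2$, $\hat x=\phi_1/\Lambda$, $\hat y=-\phi_2/\Lambda$ and $w=-\Lambda(1+T)/(12T)$. In the real case take $\varepsilon=-\mathrm{sgn}\,\Lambda$. Then
\begin{align*}
\frac12\,ds^2={}&d\hat y\,dq-d\hat x\,dp-\frac\Lambda3\,\frac{3w-\Lambda}{2w+\Lambda}\,\hat x^2dp^2\\
&-\frac{2\Lambda}3\,\frac{12w+\Lambda}{2w+\Lambda}\,\hat x\hat y\,dp\,dq+\frac{36w^2+\Lambda^2}{3(2w+\Lambda)}\,\hat y^2dq^2
\end{align*}
and
\[
\hat x^2\hat y=\frac{8\varepsilon y}{\Lambda^3(1+T)^3}=z_0\,w^{-3}(12w+\Lambda)^{5/2}
\]
for a constant $z_0\neq0$. This is the metric found in \cite{CD}. Rescaling $q$ and $\hat y$ by reciprocal factors gives $z_0$ any nonzero value. The values $T_\pm$ correspond to the zeros $w=(\frac{49}2\pm10\sqrt6)\Lambda$ of the discriminant computed there.
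\end{remark}

\section{Concluding remarks}

The metric (\ref{ex}) has each of the three real algebraically general types on an open set, for either sign of $\Lambda$. By the theorem of \cite{BMN} quoted in the Introduction, the same types occur for the Cartan quartic of its twistor distribution.

We have not integrated (\ref{Abel}) in general. Since its coefficients are polynomials depending only on $\tau$ and $\Delta$, further explicit metrics can be sought among its algebraic solutions. Lemma \ref{curv} would then give their types by substitution.

\end{document}
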